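# Liquidity Traps without Sunspots

Claude

*Autonomous unpublished manuscript*

## Abstract

I study a nonlinear sticky-price economy with overlapping generations, a Taylor rule and a lower bound on the nominal interest rate. At a constant natural rate of interest it can have a continuum of equilibria, including self-fulfilling liquidity traps. I prove that it has exactly one equilibrium, even allowing for sunspots, once two elements are combined. One is a solvent fiscal rule that does not retire debt in slumps. The other is a persistent shock to the natural rate, of arbitrarily small volatility but sufficiently wide range. The trap steady states need not be removed. With small shocks, the economy switches between the intended regime and stagnation at a tipping point given by an equal-area rule. I derive the exact debt ceiling above which a stimulus of last resort keeps the economy off the lower bound without ever being paid.

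**JEL Classification:** C62; E31; E52; E62; E63.

**Keywords:** Global Determinacy; Liquidity Traps; Natural Rate of Interest; Overlapping Generations; Equilibrium Selection.

## 1 Introduction

Natural rates of interest have drifted over a wide range in recent decades, and several central banks have spent years at the lower bound. Monetary theory has had difficulty saying when such episodes must occur. Since Benhabib, Schmitt-Grohé and Uribe (2001), it has been known that a Taylor rule with a lower bound admits an unintended steady state and a continuum of paths leading to it. The same fundamentals and policy are then consistent with both prosperity and a slump. Piergallini (2021) asks whether a government that remains solvent can restore a globally unique equilibrium by exploiting the wealth effects of debt when lives are finite. He leaves the sticky-price economy for future research.

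This paper answers the question for that economy. I let the trend growth rate, and with it the natural rate, be driven by a random walk or by a stationary process with weak mean reversion. Random-walk trends are standard in empirical work on the natural rate (Laubach and Williams, 2003). They turn out to change the set of equilibria completely.

The main result is a global uniqueness theorem. Suppose that the government does not reduce real debt when output falls. Suppose also that the natural rate can become high enough to make a trap impossible, and low enough to make a slump unavoidable. Then there is exactly one equilibrium, however many steady states exist at intermediate natural rates and however small the volatility of the shock. The candidates include all processes that depend on sunspots or on history, and none is discarded for insolvency. With a static Phillips curve, I replace the low-rate requirement by a weaker integral condition, which is also necessary in the random-walk case, apart from ties.

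I then identify the equilibrium under the static Phillips curve. As the shocks become small, output converges to the steady state that maximizes an explicit potential. The indeterminate trap is never selected. But a locally determinate intended steady state need not be selected either. Below a tipping point for the natural rate, the economy stagnates although the intended steady state still exists.

Two lessons for policy follow. First, a rule that fixes the ratio of debt to actual output defeats the argument, leaving either a continuum of equilibria or none. Second, the borrowing capacity needed for a successful stimulus of last resort is strictly less than the capacity needed to remove the trap steady states. It can be zero even when those steady states exist.

Section 2 reviews earlier work and Section 3 describes the economy. Section 4 treats debt-ratio targeting. Section 5 establishes global determinacy, Section 6 derives the tipping point and the debt ceiling, and Section 7 concludes. The longer proofs and a numerical example are in the Appendices.

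## 2 Related Literature

The usual remedy for self-fulfilling traps is a policy that makes the bad outcome inconsistent with equilibrium at current fundamentals. Benhabib, Schmitt-Grohé and Uribe (2002) make it fiscally unsustainable, a device questioned by Cochrane (2011). Schmidt (2016) uses spending rules against sunspot traps of the kind studied by Mertens and Ravn (2014). Cuba-Borda and Singh (2024) design policies that eliminate the expectations trap in a model that also allows the secular stagnation of Eggertsson, Mehrotra and Robbins (2019). Ascari and Mavroeidis (2022) show that stochastic models with a lower bound typically have either no solution or several. I obtain existence and uniqueness while all the steady states remain in place at the current natural rate.

Piergallini (2021) studies solvent stimulus under perfect foresight and flexible prices, and argues that it makes the trap steady state repelling. I retain his demographics and logarithmic preferences, and depart from him in three ways. Prices are sticky and the economy is cashless. Fiscal policy sets debt as a function of output. And uniqueness is proved among all stochastic equilibria. Piergallini (2026) finds that, with a representative household and no shocks, global determinacy requires pure fiscal dominance. My results show that finite lives and persistent shocks together remove that requirement. Hagedorn (2016) and Abadi (2026) also obtain a nominal anchor from solvent fiscal policy when Ricardian equivalence fails. Here the fiscal rule is stated in real terms and does not deliver uniqueness on its own.

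The idea that persistent shocks and extreme regions can eliminate multiplicity is due to Frankel and Pauzner (2000) and Burdzy, Frankel and Pauzner (2001). Frankel and Burdzy (2005) extend it to seasonal and mean-reverting shocks. Levin (2009) and Araujo and Guimaraes (2014) use it in games of intertemporal coordination. I borrow from this literature the device of comparing an equilibrium with a translate of another. Those papers study games with binary actions. To my knowledge, the mechanism has not been established for a monetary economy with a lower bound. Angeletos and Lian (2023) obtain uniqueness in the linear New Keynesian model by a different route, namely frictions in memory.

Mathematically, the uniqueness proof adapts the sliding method of Berestycki and Nirenberg (1991). Equal-area conditions are classical for bistable diffusion equations (Fife and McLeod, 1977; Angenent, Mallet-Paret and Peletier, 1987). Selection of potential maximizers is familiar from global games (Frankel, Morris and Pauzner, 2003).

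## 3 The Model

### 3.1 Growth and Price Setting

Time is continuous. Information is described by a filtration satisfying the usual conditions, and $W$ is a Brownian motion relative to it. The filtration may carry any number of sunspots, with or without jumps. The fundamental follows

$$d\theta_t=-\lambda\theta_t\,dt+\sigma\,dW_t,\qquad \sigma>0,\quad\lambda\ge0. \tag{1}$$

It is a random walk if $\lambda=0$ and is ergodic if $\lambda>0$. Potential output per capita grows at rate $g_t=\gamma(\theta_t)$. The function $\gamma$ is $C^1$, with $\gamma'>0$ and finite limits $g_L=\gamma(-\infty)$ and $g_H=\gamma(+\infty)$.

Let $y_t$ be the ratio of output to potential. Output is determined by demand and cannot exceed capacity, so $0<y_t\le\bar y$. The price level is predetermined and grows at rate $\pi_t$. I consider both a static Phillips curve,

$$\pi_t=\Phi(y_t), \tag{2}$$

and a forward-looking one,

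$$\pi_t=E_t\int_t^\infty \nu e^{-\nu(s-t)}\Phi(y_s)\,ds,\qquad\nu>0. \tag{3}$$

The function $\Phi$ is Lipschitz and nondecreasing on $[0,\bar y]$. Relations like (2) arise from downward nominal rigidity (Schmitt-Grohé and Uribe, 2017). With $\Phi$ linear, (3) is the usual New Keynesian Phillips curve.

### 3.2 Monetary and Fiscal Rules

The nominal interest rate $R_t$ and the ratio $a_t$ of real public debt to potential output follow

$$R_t=\Psi(\pi_t,y_t)\ge0,\qquad a_t=A(y_t)\ge0, \tag{4}$$

where $\Psi$ and $A$ are Lipschitz. The leading example of $\Psi$ is a Taylor rule truncated at zero. Write $r=R-\pi$ for the real rate.

Debt is short-term and nominal. There are no government purchases, and uniform lump-sum taxes and transfers keep debt at the level in (4). If $A$ is decreasing, the government pays debt-financed transfers as output falls and recovers them as it rises.

### 3.3 Individual and Aggregate Consumption

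Demographics follow Yaari (1965), Blanchard (1985) and Weil (1989). Households die at rate $\mu\ge0$, population grows at rate $n$, and the birth rate is $\beta=n+\mu>0$. Utility is logarithmic, with time preference $\rho>\max\{n,0\}$. Households trade annuities and a complete set of claims on aggregate events. All receive the same income and are born without assets. Those alive at date zero hold the debt in equal shares.

Each household consumes the fraction $\rho+\mu$ of its total wealth. Appendix A shows that a newborn consumes $y_t-(\rho+\mu)a_t$ per unit of potential output. Hence

$$(\rho+\mu)A(y_t)<y_t\le\bar y. \tag{5}$$

Let $Y_t$ be output per capita and put $\kappa=\beta(\rho+\mu)$. Aggregation shows that the state-price deflator $\xi$ satisfies

$$\xi_tY_t=Y_0\exp\Big(-\int_0^t\big(\rho+\kappa a_s/y_s\big)\,ds\Big). \tag{6}$$

By (5) and (6), the discounted value of aggregate debt at date $t$ is at most $Y_0e^{-(\rho-n)t}/(\rho+\mu)$. It vanishes along every output process satisfying (5), whether or not that process is an equilibrium. Fiscal policy is Ricardian in this sense.

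### 3.4 Equilibrium Dynamics

Define

$$G(y,\pi)=\Psi(\pi,y)-\pi-\rho-\kappa\frac{A(y)}y,\qquad\Gamma(y)=G(y,\Phi(y)).$$

Bonds are correctly priced when $\xi_t\exp(\int_0^tr_s\,ds)$ is a local martingale. By (6), this requires that

$$N_t=\frac1{y_t}\exp\Big(\int_0^t\big(G(y_s,\pi_s)-g_s\big)\,ds\Big)\quad\text{be a local martingale.} \tag{7}$$

An **equilibrium** is an adapted process $(y,\pi)$, right-continuous with left limits, that satisfies (5), (7) and the Phillips curve.

As a benchmark, hold $g$ constant. Under (2) and perfect foresight,

$$\dot y=y\,(\Gamma(y)-g). \tag{8}$$

Under either Phillips curve, the *steady states at* $g$ are the solutions of $\Gamma(y)=g$ that satisfy (5). Call an output level *regular* if $G$ and $\Phi$ are $C^1$ near it and $\Gamma'>0$ there. In (8), this is the usual condition for local determinacy.

Typically $\Gamma$ is N-shaped. It rises at high output because monetary policy is active. It falls where the lower bound binds and inflation still responds to output. It rises again in deep slumps, where the wealth effect of debt dominates. At intermediate growth rates there are then three steady states: the intended one, the indeterminate liquidity trap, and stagnation. Every initial output between the outer two starts a solution of (8) that converges to the trap.

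## 4 Debt-Ratio Targeting and the Failure of Determinacy

Persistent shocks do not by themselves deliver uniqueness. Suppose that the government fixes the ratio of debt to *actual* output, so that $A(y)=a^*y$ with $(\rho+\mu)a^*<1$. Then (5) puts no positive floor under output, and $\Gamma$ is Lipschitz on $[0,\bar y]$.

**Proposition 1.** *Let the Phillips curve be (2) and let $A(y)=a^*y$. If $\Gamma(\hat y)\le g_L$ for some $\hat y\in(0,\bar y]$, there is a continuum of equilibria. If $\min\Gamma>g_L$ and $\lambda=0$, there is no equilibrium.*

*Proof.* In the first case, solve (8) path by path with $g=g_t$, starting from any $y_0\in(0,\hat y)$. The solution stays positive because $\Gamma$ is bounded. It stays below $\hat y$ because $\dot y<0$ there. Along it $N$ is constant, so (7) holds.

In the second case, choose $\hat\theta$ and $\varepsilon>0$ such that $\Gamma-\gamma(\theta)\ge\varepsilon$ for $\theta\le\hat\theta$. Fix $t>0$. On the event $\{\theta_t<\hat\theta\}$, which has positive probability, let $\tau$ be the further time needed to reach $\hat\theta$. A positive local martingale is a supermartingale, so for every $T$

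$$1/y_t\ge E_t\big[e^{\varepsilon\min\{\tau,T\}}\big]/\bar y.$$

The right side tends to infinity with $T$, because Brownian passage times have infinite mean. This is a contradiction. ∎

Under this rule debt shrinks in step with output. The wealth effect is therefore no stronger in a depression than in a boom, and nothing arrests a downward spiral.

## 5 Global Determinacy through a Fiscal Floor

Now suppose that the government does not retire debt in slumps. Constant debt relative to potential output is a special case.

**Assumption 1.** $A$ is positive and nonincreasing, and $y=(\rho+\mu)A(y)$ has a solution $\underline y<\bar y$. Moreover,

$$G(\underline y,\pi)<g_L,\qquad G(\bar y,\pi)>g_H.$$

Under (2), these inequalities are required at $\pi=\Phi(\underline y)$ and $\pi=\Phi(\bar y)$ respectively. Under (3), they are required for all $\pi\in[\Phi(\underline y),\Phi(\bar y)]$.

At a zero nominal rate, the first inequality says that deflation is slower than $\rho+\beta+g_L$. The second says that monetary policy is tight at capacity.

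Condition (5) now reads $\underline y<y_t\le\bar y$. This floor exists because bondholders spend out of their wealth, so it presumes that debt is honored in deep slumps. A reader who doubts this can read the results as statements about all equilibria in which output stays above $\underline y$.

**Assumption 2.** There is exactly one steady state $y_H$ at $g_H$, and it is regular. The highest steady state $y_L$ at $g_L$ is regular.

Nothing is assumed about the number of steady states at growth rates between $g_L$ and $g_H$. Define the **potential**

$$P(g,y)=\int_{\underline y}^{y}\frac{g-\Gamma(z)}{z^3}\,dz,\qquad y\in[\underline y,\bar y]. \tag{9}$$

Its critical points are the steady states at $g$.

For the forward-looking Phillips curve I need one more restriction. For some constant $\omega\ge0$,

$$\frac{1-\Psi_\pi}{y}+\omega\big(y\Psi_y+\rho+g_L-r-\nu\big)\ \ge\ \omega^2\nu y^2\Phi'(y) \tag{10}$$

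almost everywhere on $[\underline y,\bar y]\times[\Phi(\underline y),\Phi(\bar y)]$. Every rule with $\Psi_\pi\le1$ satisfies (10) with $\omega=0$. Positive $\omega$ accommodates rules that obey the Taylor principle and also respond to output. Appendix E verifies (10) for coefficients of 1.5 on inflation and 1 on output.

**Theorem 1 (Global determinacy).** *Let Assumptions 1 and 2 hold, together with one of the following.*

*(a) The Phillips curve is (2), and $P(g_L,y)<P(g_L,y_L)$ for all $y\in[\underline y,y_L)$. This holds in particular if $y_L$ is the only steady state at $g_L$.*

*(b) The Phillips curve is (3), condition (10) holds, and $y_L$ is the only steady state at $g_L$.*

*Then for every $\bar\sigma>0$ there is $\varepsilon>0$ such that the economy has exactly one equilibrium whenever $0<\sigma\le\bar\sigma$ and $0\le\lambda\le\varepsilon\sigma$. In particular, with a random walk there is exactly one equilibrium for every $\sigma>0$.*

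*In this equilibrium, output and inflation are continuous functions of $\theta_t$. It is the limit of the equilibria of finite-horizon truncations, whatever admissible values are imposed at the terminal date.*

The proof is in Appendices B and C. Its logic is as follows. Higher expected spending raises current spending, so there is a best and a worst equilibrium. The two agree at extreme values of $\theta$. If they differed in between, one could shift the worst equilibrium along the $\theta$-axis until it just covered the best. At the point of contact, the two economies would have the same output. But the shifted one would have strictly better fundamentals and, because shocks are persistent, prospects that are no worse. Its demand would be strictly higher, which is a contradiction.

The last sentence of the theorem shows that the outcome does not rest on beliefs about the infinite future, a concern stressed by Angeletos, Lian, Wolf and Zhang (2026). The next result shows that neither the condition on the potential nor the bound on $\lambda/\sigma$ can be dropped.

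**Theorem 2 (Sharpness).** *Let the Phillips curve be (2), and let Assumption 1 hold.*

*(i) If $\lambda=0$ and $P(g_L,y)>P(g_L,y_L)$ for some $y$, then for every $\sigma>0$ there are at least two equilibria. In one, output never falls below $y_L$. In another, output tends to a lower steady state as $\theta\to-\infty$.*

*(ii) If there are two regular steady states at $\gamma(0)$, there are $\sigma_0,C>0$ such that at least two equilibria exist whenever $\sigma\le\sigma_0$ and $\lambda\ge C\sigma$.*

Thus, for small shocks, the boundary between uniqueness and multiplicity lies at mean reversion of the same order as volatility.

## 6 The Tipping Point and the Size of the Stimulus

Throughout this section the Phillips curve is (2).

**Theorem 3 (Selection).** *Under the hypotheses of Theorem 1(a), let $\sigma\to0$ and $\lambda/\sigma\to0$. Equilibrium output in state $\theta$ converges to the maximizer of $P(\gamma(\theta),\cdot)$ whenever that maximizer is unique. It is unique for all but countably many $\theta$.*

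Consider the N-shaped case. The indeterminate trap is a local minimum of $P$, so it is never selected. Let $y_S(g)$ and $y_I(g)$ be the stagnation and intended steady states. The economy switches from one to the other at the growth rate $g^*$ defined by

$$\int_{y_S(g^*)}^{y_I(g^*)}\frac{\Gamma(z)-g^*}{z^3}\,dz=0. \tag{11}$$

This tipping point lies strictly inside the range with three steady states, and it does not depend on $\gamma$. Higher debt on any interval between $y_S$ and $y_I$ lowers $\Gamma$ there and hence lowers $g^*$. A promise of stimulus can therefore keep the economy in the intended regime even though it applies only to slumps.

To find how large the promise must be, fix a normal debt level $a^*>0$ and a trigger $\hat y<\bar y$. A natural trigger is the output level at which the policy rate reaches zero. A **last-resort rule with ceiling** $\bar a\ge a^*$ is a nonincreasing Lipschitz function $A\le\bar a$ with $A=a^*$ on $[\hat y,\bar y]$. Let $\Gamma^*$ denote $\Gamma$ under constant debt $a^*$.

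**Assumption 3.** Under constant debt, every point of $(\hat y,\bar y)$ is regular, and $\Gamma^*(\hat y)<g_L<g_H<\Gamma^*(\bar y)$. On $(0,\hat y]$, one has $\Gamma^*<g_H$ and $r<\rho+\beta+g_L$. Finally, $(\rho+\mu)\bar a<\hat y$.

The intended steady state then exists at every growth rate, and $y_L>\hat y$ is its value at $g_L$. Traps may exist at all but the highest growth rates. Let

$$d(z)=z\,(\Gamma^*(z)-g_L)/\kappa$$

be the extra debt that would make $z$ a steady state at $g_L$, and define

$$d^*=\sup_{0<y<\hat y}\ \frac{\int_y^{y_L}d(z)\,z^{-4}\,dz}{\int_y^{\hat y}z^{-4}\,dz}. \tag{12}$$

**Theorem 4 (Required debt ceiling).** *Let Assumption 3 hold, with $\lambda=0$ and any $\sigma>0$.*

*(i) If $\bar a>a^*+d^*$, some last-resort rule with ceiling $\bar a$ yields a unique equilibrium. In it $y_t\ge y_L>\hat y$ at all times, so the stimulus is never paid.*

*(ii) If $\bar a<a^*+d^*$, every last-resort rule with ceiling $\bar a$ admits several equilibria. In one of them, output falls below $\hat y$ with probability one.*

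The threshold is the same at every volatility. By comparison, removing the trap steady states at $g_L$ requires extra debt above $\max_{z\le\hat y}d(z)$. When this maximum is positive, $d^*$ is strictly smaller, since (12) averages $d$ and also includes its negative values on $(\hat y,y_L)$. The government need not defeat pessimism at its strongest point. It is enough to defeat it on average over the range of output through which the economy would have to fall. If $d^*<0$, constant debt suffices.

## 7 Conclusions

In the economy studied here, multiple steady states at the lower bound do not imply multiple equilibria. Three conclusions follow.

First, a solvent government that does not retire debt in slumps obtains a globally unique equilibrium when the natural rate is persistent and has a wide enough range. Second, whether the economy stagnates is then decided by fundamentals and policy, through a tipping point that local analysis cannot detect. Third, the debt ceiling required of a last-resort stimulus can be computed exactly, and a sufficient stimulus is never used.

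These results rely on nominal rigidity that limits the speed of deflation, so they do not cover the flexible-price economy. With a forward-looking Phillips curve I have proved uniqueness under (10), but have not derived a formula for the tipping point. Rules under which debt adjusts with a lag add a state variable and remain open.

## Appendix A

Let $D_t$ be real debt per capita and $h_t$ human wealth. The first-order conditions make $e^{\rho t}\xi_tc(s,t)$ constant over the life of a household born at $s$. Its budget constraint then makes consumption equal to $\rho+\mu$ times total wealth. Hence $Y_t=(\rho+\mu)(D_t+h_t)$, and a newborn consumes $Y_t-(\rho+\mu)D_t$. This gives (5). Summing over cohorts, with $\xi_0=1$,

$$\xi_tY_t=e^{-(\rho+\beta)t}Y_0+\beta\int_0^te^{-(\rho+\beta)(t-s)}\xi_s\big(Y_s-(\rho+\mu)D_s\big)\,ds. \tag{A.1}$$

Differentiation gives (6).

Conversely, take an equilibrium constructed in this paper and define $\xi$ by (6). Cumulative net taxes $\mathcal T$ satisfy $dD=(r-n)D\,dt-d\mathcal T$. As usual for a semimartingale payment stream, an increment is valued at $\xi_{t-}d\mathcal T_t+d[\xi,\mathcal T]_t$. Integrating $e^{-\mu t}\xi_tD_t$ by parts and using (7), the value of the taxes due from a household alive at $t$ is

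$$D_t-\beta E_t\int_t^\infty e^{-\mu(s-t)}\frac{\xi_s}{\xi_t}D_s\,ds.$$

The stochastic integral has mean zero because $\xi D$ and $y$ are bounded, and the martingale part of $1/y$ is either zero (Section 4) or bounded on finite intervals (Section 5). Therefore

$$D_t+h_t=E_t\int_t^\infty e^{-\mu(s-t)}\frac{\xi_s}{\xi_t}(Y_s+\beta D_s)\,ds=\frac{Y_t}{\rho+\mu},$$

where the last equality follows from (6). The initial population thus chooses to consume $Y_0$, and newborns choose $Y_t-(\rho+\mu)D_t$. By (A.1), the goods market clears.

## Appendix B

This appendix constructs the best and worst equilibria. Assumption 1 is in force, and so is (10) when the Phillips curve is (3). Vectors are compared coordinatewise and $|\cdot|$ is the maximum norm.

**Change of variables.** Put $x=-1/y$ and $f=(g-G(y,\pi))/y$. Under (2), let $X=x$ and $F=f$. Under (3), let

$$X=(x+\omega\pi,\ \pi),\qquad F=\big(f+\omega\nu(\Phi(y)-\pi),\ \nu(\Phi(y)-\pi)\big).$$

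In the second case I may assume $\Phi(\underline y)<\Phi(\bar y)$, since otherwise (3) reduces to (2).

Let $K$ be the set of values of $X$ with $y\in[\underline y,\bar y]$ and $\pi\in[\Phi(\underline y),\Phi(\bar y)]$. It is compact, convex, and closed under coordinatewise minima and maxima. Let $B$ bound both $|F|$ and the diameter of $K$. The zeros of $F(g,\cdot)$ are the steady states at $g$.

Integration by parts shows that (7) and the Phillips curve hold exactly when

$$X_t+\int_0^tF(g_s,X_s)\,ds\quad\text{is a martingale.} \tag{B.1}$$

The local martingale here is a true one because it is bounded on finite intervals.

**Monotonicity.** One has $\partial F_1/\partial g=1/y\ge1/\bar y$. Under (3), $F_2$ does not depend on $g$, and $\partial F_2/\partial X_1=\nu y^2\Phi'\ge0$. Also,

$$\frac{\partial F_1}{\partial X_2}=\frac{1-\Psi_\pi}y+\omega\Big(y\Psi_y+\rho+g-r-\nu+\frac{2\kappa A}y-\kappa A'\Big)-\omega^2\nu y^2\Phi',$$

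which is nonnegative almost everywhere by (10). Since $F$ is Lipschitz, for large $M$ the map

$$S(g,X)=X+F(g,X)/M$$

is nondecreasing in $(g,X)$.

For large $M$ it also maps $K$ into $K$. Indeed, $x+f/M$ is increasing in $x$, and by Assumption 1 it lies strictly between $-1/\underline y$ and $-1/\bar y$. The inflation coordinate of $S$ is a convex combination of $\pi$ and $\Phi(y)$.

Monotonicity of $S$ implies

$$p\le q\ \text{ and }\ p_i=q_i\quad\Longrightarrow\quad F_i(g,p)\le F_i(g,q). \tag{B.2}$$

Let $\mathcal L=\frac12\sigma^2\frac{d^2}{d\theta^2}-\lambda\theta\frac d{d\theta}$.

**Lemma 1.** *There are nondecreasing $C^2$ functions $V\le U$ from $\mathbb R$ to $K$ such that $V(\theta_t)$ and $U(\theta_t)$ are equilibria, and every equilibrium satisfies $V(\theta_t)\le X_t\le U(\theta_t)$. Each $Q\in\{U,V\}$ satisfies*

$$\mathcal LQ+F(\gamma(\theta),Q)=0,\qquad 0\le Q'\le2B/\sigma. \tag{B.3}$$

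*The limits $Q(-\infty)$ and $Q(+\infty)$ are steady states at $g_L$ and $g_H$ respectively.*

*Proof.* For bounded processes, (B.1) is equivalent to

$$X_t=E_t\int_t^\infty Me^{-M(s-t)}S(g_s,X_s)\,ds. \tag{B.4}$$

Let $U^0$ be the greatest element of $K$, and set

$$U^{k+1}(\theta)=E^\theta\int_0^\infty Me^{-Mt}S\big(\gamma(\theta_t),U^k(\theta_t)\big)\,dt.$$

Each $U^k$ takes values in $K$. Each is nondecreasing, because $\theta_t$ is increasing in its initial value. The sequence decreases to a fixed point $U$.

The process $\theta$ is Markov relative to the full filtration. Hence (B.4) and induction give $X_t\le U^k(\theta_t)$ for every equilibrium and every $k$. Starting from the least element of $K$ gives $V^k\uparrow V$ in the same way.

Each fixed point $Q$ is continuous, because $\theta_t$ has a Gaussian density. It is therefore the resolvent of a bounded continuous function for a nondegenerate one-dimensional diffusion. So it is $C^2$ and solves the equation in (B.3). The process $Q(\theta_t)$ satisfies (B.4) and has $y_t>\underline y$, so it is an equilibrium. Letting $\theta\to\pm\infty$ in the fixed-point equation gives the limits, by dominated convergence.

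Finally, $Q_i''\ge-2B/\sigma^2$ on $[0,\infty)$. For $\theta\ge0$ this gives

$$B\ge Q_i(\theta+\sigma)-Q_i(\theta)\ge\sigma Q_i'(\theta)-B.$$

For $\theta\le0$, use $Q_i''\le2B/\sigma^2$ on $[\theta-\sigma,\theta]$. ∎

Since $\theta_t$ has full support for $t>0$, the equilibrium is unique exactly when $U=V$.

Under (2), regard $P$ as a function of $x$. Then $P_x=F$.

**Lemma 2.** *Under (2), let $Q\in\{U,V\}$ and $Q(\theta_0)=x$. For every $\theta$,*

$$P(\gamma(\theta),x)-P(\gamma(\theta),Q(\theta))\ \le\ \frac{\sigma^2}4Q'(\theta)^2-\lambda\int_{\theta_0}^\theta s\,Q'(s)^2\,ds. \tag{B.5}$$

*Moreover, $\int_{\mathbb R}(Q')^2\le2B^2/\sigma$.*

*Proof.* The function $\frac{\sigma^2}4(Q')^2+P(\gamma,Q)-P(\gamma,x)$ is nonnegative at $\theta_0$. By (B.3), its derivative is

$$\lambda\theta\,Q'(\theta)^2+\gamma'(\theta)\int_x^{Q(\theta)}F_g\,dx'.$$

The second term is nonnegative for $\theta>\theta_0$ and nonpositive for $\theta<\theta_0$. Integration gives (B.5). The last claim follows from (B.3) and $\int Q'\le B$. ∎

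## Appendix C

This appendix proves Theorem 1. Let $X_L$ and $X_H$ correspond to $y_L$ and $y_H$. Throughout, $\sigma\le\bar\sigma$ and $\lambda\le\varepsilon\sigma$ with $\varepsilon\le1$. No constant depends on $(\sigma,\lambda)$.

**Lemma 3.** *For each $\delta>0$ there are $\ell,\varepsilon>0$ such that each $Q\in\{U,V\}$ satisfies*

$$Q(-\infty)=X_L,\qquad Q(+\infty)=X_H,$$

$$|Q-X_L|\le\delta\ \text{ on }(-\infty,-\ell],\qquad|Q-X_H|\le\delta\ \text{ on }[\ell,\infty).$$

*Proof.* Take any sequence of economies with $\lambda_k\le\sigma_k/k^2$, and put $Z_k(z)=Q_k(\pm k+\sigma_kz)$. Then $0\le Z_k'\le2B$ and

$$\tfrac12Z_k''-\lambda_k(\pm k/\sigma_k+z)Z_k'+F\big(\gamma(\pm k+\sigma_kz),Z_k\big)=0.$$

The coefficient of $Z_k'$ tends to zero locally uniformly. By the Arzelà–Ascoli theorem, every subsequence has a further subsequence converging locally in $C^2$. The limit is a bounded nondecreasing solution of $\frac12Z''+F(g,Z)=0$, with $g=g_H$ for the plus sign and $g=g_L$ for the minus sign.

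The limits $Z(\pm\infty)$ are zeros of $F(g,\cdot)$, since otherwise $Z'$ would be unbounded. Hence $Z(0)=X_H$ in the first case and $Z(0)\le X_L$ in the second. It follows that, for a large enough integer $\ell$ and any $\varepsilon\le\ell^{-2}$,

$$Q(\ell)\ge X_H-\delta,\qquad Q(-\ell)\le X_L+\delta.$$

Lemma 1 gives $Q(+\infty)=X_H$. By monotonicity, it remains only to show that $Q(-\infty)=X_L$. In case (b), this also follows from Lemma 1.

In case (a), take $\delta<X_H-X_L$ without loss of generality. Since $X_L$ is an isolated zero, there is $p_0>0$ such that $P(g_L,X_L)-P(g_L,q)\ge p_0$ for every other steady state $q$ at $g_L$. If $Q(-\infty)$ were such a $q$, then $Q(\theta_0)=X_L$ for some $\theta_0\le\ell$. Apply (B.5) along a sequence $\theta\to-\infty$ on which $Q'\to0$. This gives

$$p_0\le\lambda\ell\int(Q')^2\le2B^2\ell\varepsilon,$$

which is false for small $\varepsilon$. ∎

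**Step 1: a weight function.** For $j\in\{L,H\}$, there is a strictly positive vector $e^j$, with last coordinate one, such that $F_X(g_j,X_j)e^j$ is strictly negative.

In case (a), this holds because $F_X=-y_j\Gamma'(y_j)<0$. In case (b), the Jacobian $J$ has nonnegative off-diagonal entries, $J_{22}<0$, and $\det J=\nu y_j\Gamma'(y_j)>0$. Hence $J_{11}<0$, and any $e_1^j$ strictly between $J_{12}/|J_{11}|$ and $|J_{22}|/J_{21}$ will do. The upper bound is infinite if $J_{21}=0$.

Choose $\delta,\zeta>0$ such that $F_X(g,X)e^j\le-\zeta$ whenever $(g,X)$ is within $\delta$ of $(g_j,X_j)$. In case (b), also take $\zeta\le\nu/2$. Take $\ell$ from Lemma 3, enlarged so that $\gamma$ is within $\delta$ of its limits for $|\theta|\ge\ell$.

In case (a), put $e\equiv1$. In case (b), let $\Lambda>0$ be a Lipschitz constant of $\Phi$ as a function of $x$. Put $e(\theta)=(e_1(\theta),1)$, where $e_1$ is smooth and positive and satisfies the following:

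- $e_1\le1/(2\Lambda)$ on $[-\ell,\ell]$;
- $e_1\le e_1^L$ for $\theta\le-\ell$, with equality for $\theta\le-\ell-1$;
- $e_1\le e_1^H$ for $\theta\ge\ell$, with equality for $\theta\ge\ell+1$.

Call a pair $(i,\theta)$ *central* if $i=1$ and $|\theta|\le\ell+1$. Then $\mathcal Le_i(\theta)=0$ unless $(i,\theta)$ is central. Choose $C>0$ that bounds both $|\mathcal Le|$ and the product of $\sup|e|$ with the Lipschitz constant of $F$.

**Step 2: a local estimate.** Let $p\in K$ and $m>0$. Suppose that $V(\theta)\le p\le U(\theta)$, and that $U(\theta)-p\le me(\theta)$ with equality in coordinate $i$. Then

$$F_i(\gamma(\theta),U(\theta))-F_i(\gamma(\theta),p)\le\begin{cases}Cm&\text{if }(i,\theta)\text{ is central},\\-\zeta m&\text{otherwise.}\end{cases} \tag{C.1}$$

The central case is the Lipschitz bound.

Suppose next that $(i,\theta)$ is not central and $|\theta|\ge\ell$. The segment from $p$ to $U(\theta)$ lies within $\delta$ of the relevant $X_j$. Also $U(\theta)-p\le me^j$, with equality in coordinate $i$. Since off-diagonal derivatives are nonnegative, the mean value theorem gives (C.1).

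The remaining case is $i=2$ and $|\theta|<\ell$. There the left side is at most $\nu\Lambda me_1-\nu m\le-\nu m/2$.

**Step 3: sliding.** Put

$$b=\min_{|\theta|\le\ell+2}\gamma'(\theta)/\bar y,\qquad\eta=\frac b{4C}.$$

Apply Lemma 3 again with tolerance $\eta\min_{i,\theta}e_i(\theta)$, obtaining $\ell'\ge1$, and let $\bar h=2\ell'$. For $h\in[0,\bar h]$, define

$$\Delta^h(\theta)=V(\theta+h)+\frac{\eta h}{\bar h}\,e(\theta)-U(\theta).$$

For every $\theta$, either $\theta\le-\ell'$ or $\theta+\bar h\ge\ell'$. Since $X_L\le V\le U\le X_H$, both cases give $\Delta^{\bar h}(\theta)\ge0$.

Let $h$ be the least number in $[0,\bar h]$ with $\Delta^h\ge0$ everywhere, and suppose that $h>0$. Put $m=\eta h/\bar h$. The limits of $\Delta^h$ at $\pm\infty$ are strictly positive, and $V$ is Lipschitz. Minimality of $h$ therefore forces $\Delta_i^h(\theta)=0$ for some $i$ and some finite $\theta$.

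At this minimum, $\mathcal L\Delta_i^h\ge0$. By (B.3),

$$0\le F_i(\gamma(\theta),U(\theta))-F_i(\gamma(\theta+h),V(\theta+h))+\lambda hV_i'(\theta+h)+m\,\mathcal Le_i(\theta). \tag{C.2}$$

Let $p$ be the coordinatewise minimum of $U(\theta)$ and $V(\theta+h)$. It meets the conditions of Step 2, and $p_i=V_i(\theta+h)$. By (B.2),

$$F_i(\gamma(\theta+h),V(\theta+h))\ge F_i(\gamma(\theta+h),p)\ge F_i(\gamma(\theta),p).$$

If $(i,\theta)$ is central, the last inequality holds with a margin of at least $b\min\{h,1\}\ge bh/\bar h$. In all cases, $\lambda hV_i'\le2B\varepsilon h$. Substituting these bounds and (C.1) into (C.2) gives

$$0\le h\Big(2B\varepsilon-\frac b{2\bar h}\Big)\quad\text{in the central case},\qquad 0\le h\Big(2B\varepsilon-\frac{\zeta\eta}{\bar h}\Big)\quad\text{otherwise}.$$

Both inequalities are false for small $\varepsilon$. Hence $h=0$, so $V\ge U$, and the equilibrium is unique.

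**Step 4: finite horizons.** A truncated equilibrium is a $K$-valued process satisfying (B.1) on $[0,T]$. It satisfies (B.4) with the integral stopped at $T$ and the term $e^{-M(T-t)}E_tX_T$ added.

Let $C'$ be a Lipschitz constant of $S$. Induction gives $X_t\le U^k(\theta_t)+\chi_k(T-t)$, where $\chi_0=0$ and

$$\chi_{k+1}(\tau)=C'\int_0^\tau Me^{-Mv}\chi_k(\tau-v)\,dv+Be^{-M\tau}.$$

Likewise, $X_t\ge V^k(\theta_t)-\chi_k(T-t)$. Each $\chi_k$ is bounded and vanishes at infinity. Letting $T\to\infty$ and then $k\to\infty$ completes the proof. ∎

## Appendix D

Here the Phillips curve is (2), so $K$ is an interval. Write $\bar x$ for its upper end.

**Lemma 4.** *Let $\Sigma:(-\infty,\theta_1]\to K$ be $C^2$, with $\Sigma(\theta_1)=\bar x$ and $\mathcal L\Sigma+F(\gamma,\Sigma)\le0$. Then $V\le\Sigma$ on $(-\infty,\theta_1]$. The mirror statement gives lower bounds on $U$.*

*Proof.* Clearly $V^0\le\Sigma$. Suppose that $V^k\le\Sigma$, and let $\tau$ be the hitting time of $\theta_1$. Then

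$$V^{k+1}(\theta)\le E^\theta\Big[\int_0^\tau Me^{-Mt}S\big(\gamma(\theta_t),\Sigma(\theta_t)\big)\,dt+e^{-M\tau}\bar x\Big]\le\Sigma(\theta).$$

The first inequality uses the strong Markov property. The second uses Itô's formula and $MS(\gamma,\Sigma)\le M\Sigma-\mathcal L\Sigma$. ∎

**Proof of Theorem 2.** (i) Since $S(g,X_L)\ge X_L$ for all $g\ge g_L$, induction gives $U\ge X_L$.

The function $P(g_L,\cdot)$ decreases above $X_L$, so by hypothesis all its maximizers lie below $X_L$. For $g$ slightly above $g_L$, the largest maximizer $x_1$ of $P(g,\cdot)$ is therefore below $X_L$. It is interior by Assumption 1, so $F(g,x_1)=0$.

Put $\theta_1=\gamma^{-1}(g)$, and solve

$$\Sigma'=\frac2\sigma\sqrt{P(g,x_1)-P(g,\Sigma)}$$

backward from $\Sigma(\theta_1)=\bar x$. The right side is positive above $x_1$ and is $O(\Sigma-x_1)$. So the solution exists on $(-\infty,\theta_1]$ and tends to $x_1$. It satisfies

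$$\tfrac12\sigma^2\Sigma''=-F(g,\Sigma)\le-F(\gamma(\theta),\Sigma).$$

Lemma 4 gives $V(-\infty)\le x_1<X_L$.

(ii) Let $x_1<x_2$ be the two regular steady states. Choose a small $\delta<(x_2-x_1)/4$, and then $\theta_0,\zeta>0$, such that

$$F(\gamma(\theta),x)\le-\zeta\quad\text{for }\theta\le2\theta_0\text{ and }x\in[x_1+\delta,x_1+2\delta].$$

Let $\alpha=2\lambda\theta_0/\sigma^2$. Define $\Sigma(\theta)=x_1+\delta+\delta e^{\alpha(\theta-2\theta_0)}$ up to the point where it reaches $\bar x$. Then

$$\mathcal L\Sigma=\delta\lambda\alpha(\theta_0-\theta)e^{\alpha(\theta-2\theta_0)}.$$

For $\theta\ge2\theta_0$, this is at most $-2\delta\theta_0^2(\lambda/\sigma)^2$, which is below $-B$ when $\lambda/\sigma$ is large. For $\theta\le2\theta_0$, the inequality $ze^{-z}\le1$ gives

$$\mathcal L\Sigma\le\delta\lambda e^{-\alpha\theta_0}\le\frac{\delta\sigma^2}{2\theta_0^2},$$

which is below $\zeta$ when $\sigma$ is small. Lemma 4 then gives $V(0)\le x_1+2\delta$. Symmetrically, $U(0)\ge x_2-2\delta$. Hence $U\ne V$. ∎

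**Proof of Theorem 3.** Since $P_{gx}>0$, every maximizer at a lower $g$ lies weakly below every maximizer at a higher $g$. Hence the maximizer is unique except at countably many $g$. The unique maximizers at $g_L$ and $g_H$ are $X_L$ and $X_H$, so all maximizers lie in $[X_L,X_H]$.

Take any sequence with $\sigma_k\to0$ and $\lambda_k/\sigma_k\to0$, and let $Q_k$ be the equilibrium. By Lemma 2, $\int\sigma_k^2(Q_k')^2\to0$. Along a subsequence, therefore, $\sigma_kQ_k'(\theta)\to0$ for almost every $\theta$.

Fix such a $\theta$ and any $x\in(X_L,X_H)$. By Lemma 3, for large $k$ the function $Q_k$ takes the value $x$ within a bounded interval independent of $k$. The right side of (B.5) then tends to zero. Hence every limit point of $Q_k(\theta)$ maximizes $P(\gamma(\theta),\cdot)$.

Now let $\theta$ be any state with a unique maximizer. Bracket it by nearby states of the kind just considered. The functions $Q_k$ are monotone and the set of maximizers is upper hemicontinuous, so $Q_k(\theta)$ converges to that maximizer along the subsequence. Since the original sequence was arbitrary, the theorem follows. ∎

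**Proof of Theorem 4.** Every last-resort rule has $\Gamma\le\Gamma^*$, with equality on $[\hat y,\bar y]$. Also $\underline y<\hat y$, and $\Gamma\le r-\rho-\beta<g_L$ on $(0,\underline y]$. Hence Assumptions 1 and 2 hold. For $0<y<y_L$, put

$$I(y)=\int_y^{y_L}\frac{g_L-\Gamma(z)}{z^3}\,dz=\kappa\int_y^{y_L}\frac{A(z)-a^*-d(z)}{z^4}\,dz.$$

For $y\ge\underline y$, this equals $P(g_L,y_L)-P(g_L,y)$. It is positive on $[\hat y,y_L)$, and $I(y)>I(\underline y)$ for $y<\underline y$.

(i) Consider the step function equal to $\bar a$ below $\hat y$ and to $a^*$ above. By (12), it makes $I$ strictly positive on the compact interval $[(\rho+\mu)\bar a,\hat y]$. The same holds when the step is replaced by a sufficiently steep linear segment ending at $\hat y$. For that rule $\underline y=(\rho+\mu)\bar a$, so Theorem 1(a) applies. Lemma 3 gives $y_t\ge y_L$.

(ii) By (12), every rule has $I(y)<0$ for some $y<\hat y$, and hence for some $y\in[\underline y,\hat y)$. Theorem 2(i) gives multiplicity. Every steady state at $g_L$ below $y_L$ lies below $\hat y$. So in the worst equilibrium, output is below $\hat y$ whenever $\theta$ is low enough. A random walk reaches such values with probability one. ∎

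## Appendix E

This example illustrates the assumptions and is not a calibration. Take $n=0$, $\beta=\mu=0.14$, $\rho=0.01$, $A\equiv1$ and $\bar y=1.1$. Then $\kappa=0.021$ and $\underline y=0.15$. Let

$$\Phi(y)=\max\{-0.02,\ 0.02+0.5\ln y\},$$

$$\Psi(\pi,y)=\max\{0,\ 0.04+1.5(\pi-0.02)+\ln y\}.$$

The natural rate, defined as the real rate that sustains $y=1$, is $g+0.031$. There are three steady states when it lies between about $-0.9\%$ and $1.8\%$.

Suppose first that the natural rate ranges over $(-2\%,5\%)$. Assumptions 1 and 2 hold under both Phillips curves, with a single steady state at each end. Under (3) with $\nu=0.05$, take $\omega=2$. The left side of (10) exceeds $0.6$ and the right side is at most $0.11$. Theorem 1 therefore applies in both cases. Under (2), equation (11) puts the tipping point at a natural rate of about $1.3\%$.

Now use (2) and place the trigger at the lower bound. If the natural rate ranges over $(0,5\%)$, then $d^*\approx0.56$, whereas removing the trap steady states requires extra debt of about $0.80$ times potential output. If it ranges over $(1.5\%,5\%)$, then $d^*<0$. Trap steady states exist whenever the natural rate is below $1.8\%$, yet under a random walk the unique equilibrium never reaches the lower bound.
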